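# The Median of Three Answers Every Linear Query: Tight Covariance Bounds for CountSketch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen, Pagh and Tětek proved that a CountSketch with three rows and $s$ columns estimates each coordinate of $v$ with mean squared error at most $3\|v\|_1^2/s^2$. We prove that, with fully random hashing, the same bound holds for every unit linear functional of $v$. For $R$ rows and every $q\in[1,2]$, we show that the worst-case variance of a unit linear query is $\Theta(\|v\|_q^2\,s^{-2/q}R^{-(3-q)/2})$. We also extend the known higher-moment bounds to all linear queries. The three-row bound can be derandomized. This removes the second term from the space bound of Bulánek, Kumar, Meka, Nelson and Sarlós for $M$-point queries.

## 1. Introduction

Let $s\ge2$ and $R=2t-1\ge3$. Row $a\in[R]$ of a CountSketch [2] of $v\in\mathbb R^d$ uses hash functions $h_a:[d]\to[s]$ and $g_a:[d]\to\{\pm1\}$. Its estimate of $v_i$ has error
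$$X_{a,i}=g_a(i)\sum_{k\ne i:\ h_a(k)=h_a(i)}g_a(k)v_k .$$
The estimate $\hat v_i$ is the median of the row estimates, so its error is $e_i=\hat v_i-v_i=\operatorname{med}_aX_{a,i}$.

Unless stated otherwise, all hash values are independent and uniform. Then $\mathbb Ee=0$ by symmetry. Let $\Sigma=\mathbb E\,ee^{\mathsf T}$. A linear query $\langle w,v\rangle$ is answered by $\langle w,\hat v\rangle$, and the largest variance of such an answer over unit vectors $w$ is the operator norm $\|\Sigma\|$. We write $c,C$ for positive absolute constants.

### Previous results

* **Larsen, Pagh and Tětek [4]** proved $\Sigma_{ii}\le\min\{3\|v\|_1^2/s^2,\|v\|_2^2/s\}$ for $R=3$. They also proved $\mathbb E|e_i|^{qt}\le2^{2t-1}\|v\|_q^{qt}/s^t$ for $q=1,2$. Pairwise independence suffices for both. The underlying inequality for order statistics also appears in Papadatos [7].
* **Minton and Price [5]** proved, for fully random hashing and $\tau\le R$, that $e_i^2\le\tau\|v_{\rm tail}\|_2^2/(Rs)$ with probability $1-2e^{-\Omega(\tau)}$. Here $v_{\rm tail}$ omits the $s$ largest entries. Thus individual coordinates gain a factor $1/R$. See [3] for a derandomization.
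* **Bulánek, Kumar, Meka, Nelson and Sarlós [1]** proved $|\Sigma_{ij}|=O(\|v\|_1^2/s^3)$ for $i\neq j$ and constant $R\ge5$. This gives the best previous bound for linear queries that I know of:
$$\mathbb E\langle w,e\rangle^2=O\Big(\frac{\|w\|_2^2\|v\|_1^2}{s^2}+\frac{\|w\|_1^2\|v\|_1^2}{s^3}\Big).\tag{1}$$

The second term of (1) can exceed the first by a factor $d/s$. Moreover, the entrywise bound behind (1) is false for three rows: for $v=(1,1)$ we have $e_1=e_2$ and $\Sigma_{12}=\Theta(s^{-2})$.

### New results

Our first theorem shows that the bound of [4] on a diagonal entry of $\Sigma$ holds for the entire absolute row sum.

**Theorem 1.** For $R=3$ and every $i$, we have $\sum_j|\Sigma_{ij}|\le3\|v\|_1^2/s^2$. Consequently, for every $w\in\mathbb R^d$,
$$\mathbb E\langle w,\hat v-v\rangle^2\le\frac{3\|w\|_2^2\|v\|_1^2}{s^2}.$$

For $q\in[1,2]$, put
$$\sigma=\|v\|_q/s^{1/q}.$$

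**Theorem 2.** Let $s\ge2$, let $R\ge3$ be odd, and let $q\in[1,2]$.

1. Every $v$ satisfies $\|\Sigma\|\le C\sigma^2R^{-(3-q)/2}$.
2. Some $v\neq0$ satisfies $\|\Sigma\|\ge c\,\sigma^2R^{-(3-q)/2}$.
3. If $R\ge5$ and $i\ne j$, then $|\Sigma_{ij}|\le C\sigma^2/(Rs)$.

In particular,
$$\mathbb E\langle w,e\rangle^2\le C\|w\|_2^2\min\Big\{\frac{\|v\|_1^2}{Rs^2},\ \frac{\|v\|_2^2}{\sqrt R\,s}\Big\},$$
and each of the two bounds is tight. So the per-coordinate gain of $1/R$ extends to all linear queries exactly when $q=1$. Part 3 strengthens the entrywise bound of [1] by a factor $1/R$.

**Theorem 3.** For each $t\ge2$ there is a constant $C_t$ such that, for all $q\in[1,2]$ and all $v,w$,
$$\mathbb E|\langle w,e\rangle|^{qt}\le C_t\,\|w\|_2^{qt}\,\|v\|_q^{qt}/s^t .$$

The moment order $qt$ is maximal. Indeed, for $v=(1,0)$ every absolute moment of $e_2$ is at least $(2s)^{-t}$.

These theorems assume more randomness than [4]. Section 6 shows that pairwise independence is not enough, but that a short seed is.

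**Theorem 4.** For $s$ a power of two, there is a three-row CountSketch with a seed of $O(\log d+\log^2s)$ bits such that $\mathbb E\langle w,e\rangle^2\le C\|w\|_2^2\|v\|_1^2/s^2$ for all $v,w$.

In the $M$-point query problem [1], one maintains $x$ under turnstile updates and must estimate a queried entry $(Mx)_u$ within $\varepsilon\|x\|_1$, with probability $2/3$. Given a factorization $M=AB$, the bound of [1] is
$$O\big(\varepsilon^{-1}\|A\|_{2\to\infty}\|B\|_{1\to1}+(\varepsilon^{-1}\|A\|_{\infty\to\infty}\|B\|_{1\to1})^{2/3}\big)$$
words, besides the seed and the representation of $A,B$. Their algorithm sketches $v=Bx$ and queries row $u$ of $A$. By Theorem 4 and Markov's inequality, $O(\lceil\varepsilon^{-1}\|A\|_{2\to\infty}\|B\|_{1\to1}\rceil)$ words suffice.

**Conventions.** Absorbing the sign of $v_k$ into the signs $g_a(k)$ only changes the sign of $e_k$. We therefore assume $v\ge0$ and $v\ne0$ in Sections 2–5. We often use the following fact. As a function of one argument, the median is the projection $\operatorname{clip}_I$ onto the interval $I$ between the two middle values of the other arguments.

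## 2. Three rows: proof of Theorem 1

Write $L=\|v\|_1$.

**Diagonal entries.** We use the product argument of [7] on each sign separately:
$$(e_i)_\pm^2\le\sum_{a<b}(X_{a,i})_\pm(X_{b,i})_\pm .$$
Since $X_{a,i}$ has mean zero, $\mathbb E(X_{a,i})_\pm=\frac12\mathbb E|X_{a,i}|\le(L-v_i)/(2s)$. Hence
$$\Sigma_{ii}\le\frac{3(L-v_i)^2}{2s^2}.\tag{2}$$

This step needs only pairwise independence, so it halves the constant of [4] under their hypotheses. The constant $3/2$ is optimal, since $v=(1,0)$ gives $\Sigma_{22}=\frac3{2s^2}-\frac1{2s^3}$. In particular, Theorem 1 is optimal within a factor of two.

**Off-diagonal entries.** Fix $i\ne j$. As in [1], condition on the set $K$ of rows in which $i$ and $j$ collide. Let $U_a$ and $V_a$ be the signed sums of the items other than $i,j$ in the buckets of $i$ and of $j$ in row $a$.

Multiply all $g_a(i)$ by a random sign $\alpha$, and all $g_a(j)$ by an independent random sign $\beta$. This preserves the distribution. The errors become $e_i=\alpha f(\beta)$ and $e_j=\beta\tilde f(\alpha)$, where
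$$f(\beta)=\operatorname{med}_a\ g_a(i)\big(U_a+\beta\,\mathbf 1_{a\in K}\,g_a(j)v_j\big)$$
and $\tilde f$ is defined symmetrically. Therefore
$$\mathbb E_{\alpha,\beta}\,e_ie_j=\Delta\tilde\Delta,\qquad \Delta=\frac{f(1)-f(-1)}2,\quad\tilde\Delta=\frac{\tilde f(1)-\tilde f(-1)}2 .$$
We always have $|\Delta|\le v_j$ and $|\tilde\Delta|\le v_i$. Both vanish if $K=\emptyset$.

Suppose $|K|=1$, say $K=\{1\}$. Let $I$ be the interval with endpoints $g_2(i)U_2$ and $g_3(i)U_3$, and let $u=g_1(i)U_1$. Then
$$|\Delta|=\tfrac12\,\big|I\cap[u-v_j,u+v_j]\big|,\qquad|\tilde\Delta|\le\tfrac12(|V_2|+|V_3|).$$
Condition on everything except $g_2(i)$ and $g_3(i)$. This fixes $u,V_2,V_3$, and the endpoints of $I$ are independent and symmetric. For almost every $x$,
$$\Pr[x\in I]=p_2(1-p_3)+p_3(1-p_2)\le\tfrac12,$$
where $p_a=\Pr[g_a(i)U_a>|x|]\le\frac12$. So the conditional mean of $|\Delta|$ is at most $v_j/2$. Since $\mathbb E[|V_a|\mid K]\le(L-v_i)/s$, we get
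$$\mathbb E\big[|\Delta\tilde\Delta|\ \big|\ |K|=1\big]\le\frac{v_j(L-v_i)}{2s}.$$

Now $\Pr[|K|=1]\le3/s$ and $\Pr[|K|\ge2]\le3/s^2$. Thus
$$|\Sigma_{ij}|\le\frac{3v_j(L-v_i)}{2s^2}+\frac{3v_iv_j}{s^2}=\frac{3v_j(L+v_i)}{2s^2}.$$
Summing over $j\neq i$ and adding (2) gives $\sum_j|\Sigma_{ij}|\le3L(L-v_i)/s^2$. The operator norm of a symmetric matrix is at most its largest absolute row sum. ∎

## 3. Any number of rows: the upper bounds

### 3.1 One bucket

A *bucket sum* is a variable $U=\sum_{k\in T}\theta_kg_kv_k$, where $T\subseteq[d]$, the $\theta_k$ are Bernoulli$(1/s)$, the $g_k$ are uniform signs, and all of these are independent. Each $X_{a,i}$ is distributed as the bucket sum over $[d]\setminus\{i\}$.

**Lemma 5.** Every bucket sum $U$ satisfies:

* (a) $\mathbb E|U|^q\le\sigma^q$. Hence $\mathbb E|U|\le\sigma$ and $\Pr[|U|\le2\sigma]\ge\frac12$.
* (b) $\Pr[|U-u|\le x]\le3\Pr[|U|\le x]$ for all $u\in\mathbb R$ and $x\ge0$.
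* (c) $\Pr[|U|\le x]\ge x/(24\sigma)$ for $0<x\le2\sigma$.

*Proof.* (a) By Jensen's inequality over the signs, $\mathbb E|U|^q\le\mathbb E(\sum\theta_kv_k^2)^{q/2}\le\mathbb E\sum\theta_kv_k^q\le\sigma^q$.

(b) We use the Fourier positivity exploited in [5]. The characteristic function $\omega\mapsto\prod_k(1-\frac1s+\frac1s\cos\omega v_k)$ of $U$ is nonnegative. For $x>0$, so is the Fourier transform of $\Lambda(y)=(1-|y|/x)_+$. By Fourier inversion, every $u$ satisfies
$$\mathbb E\Lambda(U-u)\le\mathbb E\Lambda(U)\le\Pr[|U|\le x].$$
Now use $\mathbf 1_{[-x,x]}\le\Lambda(\cdot-x)+\Lambda+\Lambda(\cdot+x)$. The case $x=0$ follows by taking a limit.

(c) Cover $[-2\sigma,2\sigma]$ by at most $4\sigma/x$ intervals of length $2x$, and apply (a) and (b). ∎

Define the even functions
$$\pi_i(x)=\Pr[|X_{1,i}|\le|x|],\qquad z_i=1-\pi_i^2,\qquad\kappa_i=e^{-R\pi_i^2/8}.$$
For $p\le\frac12$ and $\pi=1-2p$, we will use the bound
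$$\Pr[\mathrm{Bin}(R,p)\ge t]\le2^{R-1}p^t(1-p)^{t-1}=p\,(1-\pi^2)^{t-1}.\tag{3}$$

**Lemma 6.**

* (a) $\int_0^\infty z_i\kappa_i\,dx\le C\sigma/\sqrt R$.
* (b) If $j\neq i$ and $U$ is the bucket sum over $[d]\setminus\{i,j\}$, then $\mathbb E\kappa_i(U+u)\le C/\sqrt R$ for all $u$.
* (c) $\Sigma_{ii}\le C\sigma^2/R$.

Part (c) is essentially a combination of [4] and [5].

*Proof.* (a) On $[0,2\sigma]$, Lemma 5(c) gives $\kappa_i(x)\le e^{-cRx^2/\sigma^2}$. Beyond $2\sigma$ we have $\kappa_i\le e^{-R/32}$ and $z_i\le2(1-\pi_i)$. Also $\int_0^\infty(1-\pi_i)\,dx=\mathbb E|X_{1,i}|\le\sigma$.

(b) Item $j$ misses the bucket of $i$ with probability at least $\frac12$. So for $x\ge0$, Lemma 5(b) gives
$$\pi_i(x)\ge\tfrac12\Pr[|U|\le x]\ge\tfrac16\Pr[|U+u|\le x].$$
Apply this to the largest possible value $x$ of $|U+u|$ with $\pi_i(x)\le\tau$, if there is one. It follows that $\Pr[\pi_i(U+u)\le\tau]\le6\tau$. Hence $\mathbb E\kappa_i(U+u)\le6\int_0^\infty e^{-R\tau^2/8}d\tau$.

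(c) By (3), $\Sigma_{ii}\le\int_0^\infty2x(1-\pi_i)z_i^{t-1}dx$. On $[0,2\sigma]$ the integrand is at most $2xe^{-cRx^2/\sigma^2}$. Beyond $2\sigma$, use Markov's inequality $x(1-\pi_i)\le\sigma$ together with $z_i^{t-1}\le2(1-\pi_i)(3/4)^{t-2}$. That range contributes at most $4\sigma^2(3/4)^{t-2}$. ∎

### 3.2 Two correlated majorities

Fix $p,p'\in[0,\frac12]$ and put
$$\pi=1-2p,\quad\pi'=1-2p',\quad m=\max(\pi,\pi'),\quad\zeta=1-m^2,\quad\kappa=e^{-R(\pi^2+\pi'^2)/8}.$$
For $r\in[0,\min(p,p')]$, let $(\xi_a,\eta_a)_{a\le R}$ be i.i.d. pairs of bits with cell probabilities
$$r_{11}=r,\quad r_{10}=p-r,\quad r_{01}=p'-r,\quad r_{00}=1-p-p'+r .$$
Let $H(r)=\mathbb E[\mathrm{Maj}(\xi)\mathrm{Maj}(\eta)]$, where $\mathrm{Maj}$ takes values in $\{0,1\}$. This is a polynomial in $r$. Call $r$ *admissible* if $m>\frac1{20}$ or all four cells are at least $\frac1{10}$. Set $\ell=0$ if $R=3$, and $\ell=1$ if $R\ge5$.

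**Lemma 7.** For admissible $r$,
$$0\le H'(r)\le C\zeta^{1+\ell}\kappa,\qquad|H''(r)|\le C\zeta^\ell\kappa .$$
If also $m\le1/(20\sqrt R)$, then $H'(r)\ge c$.

*Proof.* Let $\partial_a$ denote the difference between setting bit $a$ to $1$ and to $0$. Differentiating the product measure gives
$$H'=R\,\mathbb E[\partial_1\mathrm{Maj}(\xi)\,\partial_1\mathrm{Maj}(\eta)],\qquad H''=R(R-1)\,\mathbb E[\partial_1\partial_2\mathrm{Maj}(\xi)\,\partial_1\partial_2\mathrm{Maj}(\eta)].$$
The variable $\partial_1\mathrm{Maj}(\xi)$ is the indicator of a tie among the other bits. A tie has probability $\binom{2t-2}{t-1}(p(1-p))^{t-1}\le(1-\pi^2)^{t-1}$. The variable $\partial_1\partial_2\mathrm{Maj}(\xi)\in\{0,\pm1\}$ is nonzero with probability $\binom{2t-3}{t-1}(p(1-p))^{t-2}\le(1-\pi^2)^{t-2}$. The analogous statements hold for $\eta$. Therefore
$$0\le H'\le R\zeta^{t-1},\qquad|H''|\le R^2\zeta^{t-2}.$$

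*Case $m>\frac1{20}$.* The upper bounds follow from
$$R^2\zeta^{t-2-\ell}\le R^2e^{-(t-3)m^2}\le e^3R^2e^{-Rm^2/2}\le Ce^{-Rm^2/4}\le C\kappa .$$

*Case $m\le\frac1{20}$.* Standardize the bits to $\tilde\xi_a,\tilde\eta_a$ with mean $0$ and variance $1$. Their absolute values are at least $\sqrt{19/21}$. Their correlation is
$$\rho=\frac{r-pp'}{\sqrt{p(1-p)p'(1-p')}}.$$
Their signs agree with probability at least $\frac15$, and disagree with probability at least $\frac15$. So $2(1\pm\rho)=\mathbb E(\tilde\xi_1\pm\tilde\eta_1)^2\ge\frac12$, that is, $|\rho|\le\frac34$.

Expand $\mathrm{Maj}$ in the orthonormal bases $\prod_{a\in S}\tilde\xi_a$ and $\prod_{a\in S}\tilde\eta_a$, $S\subseteq[R]$. The coefficients $f_S$ and $f'_S$ do not depend on $r$, and
$$H=\sum_Sf_Sf'_S\,\rho^{|S|}.$$
By Cauchy–Schwarz, Parseval and (3),
$$\sum_S|f_Sf'_S|\le\big((1-\pi^2)(1-\pi'^2)\big)^{(t-1)/2}\le\kappa .$$
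The first two derivatives of $\rho^k$ on $[-\frac34,\frac34]$ are bounded uniformly in $k$. Also $\rho$ is affine in $r$ with slope at most $5$, and $\zeta\ge\frac12$. The upper bounds follow.

*Lower bound.* Put $n=t-1$, $A=\sqrt{r_{11}r_{00}}$ and $B=\sqrt{r_{10}r_{01}}$. Summing the probability of a double tie over the number $k$ of pairs equal to $(1,1)$ gives
$$H'=R\binom{2n}n\sum_k\binom nk^2A^{2k}B^{2(n-k)}=R\binom{2n}n(A+B)^{2n}\sum_k\Pr\Big[\mathrm{Bin}\big(n,\tfrac A{A+B}\big)=k\Big]^2 .$$
The last sum is at least $c/\sqrt n$, by Chebyshev's inequality and Cauchy–Schwarz. Also $\binom{2n}n\ge c4^n/\sqrt n$. Finally, $|r_{11}-r_{00}|$ and $|r_{10}-r_{01}|$ are at most $m$, and all cells are at least $\frac1{10}$. So
$$2(A+B)=1-(\sqrt{r_{11}}-\sqrt{r_{00}})^2-(\sqrt{r_{10}}-\sqrt{r_{01}})^2\ge1-5m^2\ge1-\tfrac1R .$$
Multiplying these estimates gives $H'\ge c$. ∎

### 3.3 A formula for the covariance

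Fix $i\ne j$ and write $X=X_{1,i}$ and $Y=X_{1,j}$. For $x,y>0$, let $H$ be the polynomial of Section 3.2 with $p=\Pr[X>x]$ and $p'=\Pr[Y>y]$. Then
$$\pi=\pi_i(x),\quad\pi'=\pi_j(y),\quad\zeta=\min(z_i(x),z_j(y)),\quad\kappa=\kappa_i(x)\kappa_j(y).$$
For $\alpha,\beta\in\{\pm1\}$, let $r(\alpha,\beta)=\Pr[\alpha X>x,\ \beta Y>y]$. Each of $X$ and $Y$ is symmetric, so $\Pr[\alpha e_i>x,\ \beta e_j>y]=H(r(\alpha,\beta))$. Hence
$$\Sigma_{ij}=\int_0^\infty\!\!\int_0^\infty\sum_{\alpha,\beta=\pm1}\alpha\beta\,H(r(\alpha,\beta))\,dx\,dy.\tag{4}$$

Let $\chi_x(u)=\operatorname{sign}(u)\mathbf 1_{|u|>x}$. Then
$$r(\alpha,\beta)=\tfrac14\mathbb E\big[(|\chi_x(X)|+\alpha\chi_x(X))(|\chi_y(Y)|+\beta\chi_y(Y))\big]=:\gamma_0+\gamma_1\alpha+\gamma_2\beta+\gamma_3\alpha\beta .$$
Use this formula to extend $r$ to $[-1,1]^2$. Each value is a convex combination of the four corner values.

**Admissibility.** Suppose $\pi_i(x),\pi_j(y)\le\frac1{20}$. With probability at least $\frac12-\frac1{10}$, items $i$ and $j$ do not collide, $|X|>x$, and $|Y|>y$. On this event the signs of $X$ and $Y$ are independent and uniform. So each of the four events $\{\pm X>x,\ \pm Y>y\}$ has probability at least $\frac1{10}$. At every corner, each cell contains one of these events. By convexity, all values $r(\alpha,\beta)$ are admissible.

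**The coefficients.** The event that $i$ and $j$ do not collide contributes nothing to $\gamma_1,\gamma_2,\gamma_3$, by sign symmetry. Given a collision,
$$X=g(U+g'v_j),\qquad Y=g'(U+gv_i),$$
where $g,g'$ are independent signs and $U$ is an independent bucket sum over $[d]\setminus\{i,j\}$. Define
$$F_x=\frac{\chi_x(U+v_j)-\chi_x(U-v_j)}2,\qquad G_y=\frac{\chi_y(U+v_i)-\chi_y(U-v_i)}2 .$$
Both lie in $[0,1]$. Averaging over $g$ and $g'$ gives
$$\gamma_3=\frac{\mathbb E[F_xG_y]}{4s},\qquad|\gamma_1|\le\frac{\mathbb EG_y}{4s},\qquad|\gamma_2|\le\frac{\mathbb EF_x}{4s}.$$
For example, $4s\gamma_1=\mathbb E\big[\chi_x(U+g'v_j)\cdot g\,|\chi_y(U+gv_i)|\big]$, and the average of $g\,|\chi_y(U+gv_i)|$ over $g$ has absolute value at most $G_y$. It follows that
$$|\partial_\alpha r|\le\frac{\mathbb EG_y}{2s},\qquad|\partial_\beta r|\le\frac{\mathbb EF_x}{2s}.$$

The alternating sum in (4) equals $\int_{[-1,1]^2}\partial_\alpha\partial_\beta H(r)\,d\alpha\,d\beta$. Therefore $\Sigma_{ij}=T_1+T_2$, where
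$$T_1=\int\frac{\mathbb E[F_xG_y]}{4s}\,H'(r),\qquad T_2=\int\partial_\alpha r\;\partial_\beta r\;H''(r).\tag{5}$$
Both integrals are over $x,y>0$ and $(\alpha,\beta)\in[-1,1]^2$. The integrand of $T_1$ is nonnegative.

### 3.4 Proof of Theorem 2, parts 1 and 3

Define the random variables
$$\Phi=\int_0^\infty\kappa_iF_x\,dx,\quad\Phi^*=\int_0^\infty z_i\kappa_iF_x\,dx,\quad\Psi=\int_0^\infty\kappa_jG_y\,dy,\quad\Psi^*=\int_0^\infty z_j\kappa_jG_y\,dy .$$
For a bounded even function $\varphi$ we have $\int_0^\infty\varphi(x)\chi_x(u)\,dx=\int_0^u\varphi$. Hence
$$\int_0^\infty\varphi(x)F_x\,dx=\frac12\int_{-v_j}^{v_j}\varphi(U+u)\,du,$$
and similarly for $G_y$ with $v_i$ in place of $v_j$. Lemma 6 now gives
$$\mathbb E\Phi\le\frac{Cv_j}{\sqrt R},\qquad\mathbb E\Psi\le\frac{Cv_i}{\sqrt R},\qquad\Phi^*\le\frac{C\sigma}{\sqrt R},\qquad\Psi^*\le\min\Big\{v_i,\frac{C\sigma}{\sqrt R}\Big\}.$$
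By Lemma 7 and (5),
$$T_1\le\frac Cs\,\mathbb E[\Phi\Psi^*]\le\frac{Cv_j}{Rs}\min\{\sqrt R\,v_i,\sigma\},\qquad|T_2|\le\frac C{s^2}\,\mathbb E\Phi\;\mathbb E\Psi\le\frac{Cv_iv_j}{Rs^2}.\tag{6}$$

Since $v_i/s\le\min\{\sqrt R\,v_i,\sigma\}$, the first bound absorbs the second. We may also exchange $i$ and $j$. Thus
$$|\Sigma_{ij}|\le\frac C{Rs}\min\big\{\sqrt R\,v_iv_j,\ \sigma\sqrt{v_iv_j}\big\}\le\frac C{Rs}\,R^{(q-1)/2}\sigma^{2-q}(v_iv_j)^{q/2}.$$
The last step takes a geometric mean with weights $q-1$ and $2-q$. By Cauchy–Schwarz, $(\sum_i|w_i|v_i^{q/2})^2\le\|w\|_2^2\,s\sigma^q$. So the off-diagonal entries contribute at most $C\|w\|_2^2\sigma^2R^{(q-3)/2}$ to $w^{\mathsf T}\Sigma w$. Lemma 6(c) handles the diagonal. This proves part 1.

For $R\ge5$, Lemma 7 supplies an extra factor $\zeta$ in both derivatives. Hence
$$T_1\le\frac Cs\,\mathbb E[\Phi^*\Psi^*]\le\frac{C\sigma^2}{Rs},\qquad|T_2|\le\frac C{s^2}\,\mathbb E\Phi\;\mathbb E\Psi^*\le\frac{Cv_j\sigma}{Rs^2}\le\frac{C\sigma^2}{Rs}.$$
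This proves part 3. ∎

## 4. The matching lower bound

We prove Theorem 2, part 2. Choose $n$ so that $\delta=2^{-n}$ satisfies $\frac1{80\sqrt R}<\delta\le\frac1{40\sqrt R}$. Let $v$ consist of:

* $ks$ *background* entries equal to $2^{-k}$, for each $k=1,\dots,n$;
* $N=\lceil sR^{q/2}\rceil$ *probe* entries equal to $\delta$.

Then $s2^{-q}\le\|v\|_q^q\le3s$, so $\frac12\le\sigma\le3$. It suffices to prove $\|\Sigma\|\ge cR^{(q-3)/2}$.

**The background has small atoms.** The background contributes $W=\sum_kS_k2^{-k}\in\delta\mathbb Z$ to a bucket, where the $S_k$ are independent integers. The parity of $S_k$ is that of a $\mathrm{Bin}(ks,1/s)$ variable. So each parity has probability at most
$$\tfrac12\big(1+(1-2/s)^{ks}\big)\le\tfrac12(1+e^{-2k}).$$
A prescribed value of $W$ determines the parity of $S_n$. Given $S_n$, it determines the parity of $S_{n-1}$, and so on. Hence every atom of $W$ has mass at most $2^{-n}\prod_k(1+e^{-2k})\le2\delta$.

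Adding an independent variable does not increase the largest atom, and all row errors lie in $\delta\mathbb Z$. So every probe $i$ satisfies
$$\pi_i(x)\le2\delta\le\frac1{20\sqrt R}\qquad(0<x<\delta).\tag{7}$$

**Probes are positively correlated.** Let $i\ne j$ be probes, and restrict the integral $T_1$ in (5) to $x,y<\delta$. On this range $H'\ge c$, by (7) and Lemma 7. Also $F_x=G_y=1$ whenever $U=0$. By Lemma 5(c),
$$\Pr[U=0]=\Pr[|U|\le\delta/2]\ge\delta/144 .$$
Thus $T_1\ge c\delta^3/s$. Together with (6), this gives
$$\Sigma_{ij}\ge\frac c{sR^{3/2}}-\frac C{s^2R^2}.$$

For $R$ larger than an absolute constant $R_0$, the right side is at least $c/(2sR^{3/2})$. Let $w$ be the unit vector that is constant on the probes and zero elsewhere. Then
$$w^{\mathsf T}\Sigma w\ge\frac{c(N-1)}{2sR^{3/2}}\ge\frac c4R^{(q-3)/2}.$$

For $R\le R_0$, (7) gives $\Pr[X_{a,i}\ge\delta]\ge\frac14$ for a probe $i$. So $\|\Sigma\|\ge\Sigma_{ii}\ge\delta^24^{-R}$, which is at least a positive absolute constant. ∎

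## 5. Higher moments: proof of Theorem 3

Let $p=qt\in[2,2t]$. In this section, $\lesssim$ hides factors depending only on $t$. We must show $\|\langle w,e\rangle\|_{L_p}\lesssim\sigma\|w\|_2$.

We use two standard tools. First, the Marcinkiewicz–Zygmund and Minkowski inequalities give, for independent mean-zero variables $Z_b$,
$$\Big\|\sum_bZ_b\Big\|_{L_p}^2\lesssim\sum_b\|Z_b\|_{L_p}^2.\tag{8}$$
Second, if the $g_i$ are independent signs and the functions $f_i:[0,x]\to[0,b_i]$ are nondecreasing, then
$$\Big\|\sup_{u\in[0,x]}\Big|\sum_iw_ig_if_i(u)\Big|\Big\|_{L_{2p}}\lesssim\Big(\sum_iw_i^2b_i^2\Big)^{1/2}.\tag{9}$$
To prove (9), write $f_i(u)=\mathbb E[b_i\mathbf 1_{\omega_i<f_i(u)}]$ with $\omega_i$ uniform on $[0,b_i]$, and apply Jensen's inequality. For fixed $\omega$, the sets $\{i:\omega_i<f_i(u)\}$ form a chain. The supremum is then at most the largest absolute partial sum in a fixed order. Doob's and Khintchine's inequalities bound this.

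**Step 1: reduction to one row.** Let $\tau_a$ negate the first $a$ coordinates of a vector in $\mathbb R^R$. Since the median is odd,
$$\operatorname{med}(x)=\sum_{a=1}^R\tfrac12\big(\operatorname{med}(\tau_{a-1}x)-\operatorname{med}(\tau_ax)\big).$$
As a function of $x_a$, the $a$-th term is $\varphi(u)=\frac12(\operatorname{clip}_I(u)-\operatorname{clip}_I(-u))$. Here $I\subseteq[-M,M]$, where $M$ is the $(t-1)$-th largest of the numbers $|x_b|$, $b\ne a$. Thus $\varphi$ is odd, nondecreasing, 1-Lipschitz, and bounded by $M$.

Fix $a$. Applying this to $x=(X_{b,i})_b$ gives $\varphi_i$ and $M_i$, both independent of row $a$. By the triangle inequality, it suffices to bound
$$Z=\sum_iw_i\varphi_i(X_{a,i}).$$
We have $M_i^{q(t-1)}\le\sum_S\prod_{b\in S}|X_{b,i}|^q$, where $S$ ranges over the $(t-1)$-subsets of the other rows. So Lemma 5(a) gives
$$\mathbb EM_i^{p-q}\lesssim\sigma^{p-q}.\tag{10}$$

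**Step 2: one bucket.** Condition on the other rows and on $h_a$, and write $g_i=g_a(i)$. Then $Z$ is a sum, over the buckets $B$ of row $a$, of the independent mean-zero variables
$$Z_B=\sum_{i\in B}w_ig_i\varphi_i(A-g_iv_i),\qquad A=\sum_{k\in B}g_kv_k .$$
For $i\in B$, put
$$V_i^2=\sum_{k\in B\setminus\{i\}}v_k^2,\qquad N_i=1+\sum_{k\in B\setminus\{i\}}\min\Big\{1,\frac{v_k^2}{\sigma^2}\Big\},\qquad\Gamma_i=\sqrt{N_i}\,\big(\sigma+\min\{V_i,M_i\}\big).$$
We claim that, with the norm taken over the signs only,
$$\|Z_B\|_{L_p}^2\lesssim\sum_{i\in B}w_i^2\Gamma_i^2.\tag{11}$$
Call $i$ *large* if $v_i>\sigma$, and *small* otherwise.

*Large items.* Khintchine's inequality gives $\|\varphi_i(A-g_iv_i)\|_{L_p}\lesssim\min\{V_i,M_i\}$. The number of large items in $B$ is at most $N_i$ for every $i\in B$. The triangle inequality and Cauchy–Schwarz therefore give (11) for the large part of $Z_B$.

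*Small items.* Write
$$g_i\varphi_i(A-g_iv_i)=g_i\psi_i(A)-\rho_i,$$
where
$$\psi_i(u)=\frac{\varphi_i(u+v_i)+\varphi_i(u-v_i)}2,\qquad\rho_i=\frac{\varphi_i(A+v_i)-\varphi_i(A-v_i)}2\in[0,v_i].$$
In the rest of this step, sums over $i$ run over the small items of $B$. By Cauchy–Schwarz,
$$\Big(\sum_iw_i\rho_i\Big)^2\le\Big(\sum_iw_i^2\Big)\Big(\sum_iv_i^2\Big)\le\sum_iw_i^2\sigma^2N_i .$$

Each $\psi_i$ is odd and nondecreasing, with $|\psi_i(u)|\le\min\{|u|,M_i\}$. Let $V^2=\sum_{k\in B}v_k^2$. We may assume $V>0$, since otherwise $Z_B=0$. By Hoeffding's inequality, the event $(n-1)V\le|A|<nV$ has probability at most $2e^{-(n-1)^2/2}$. Split according to these events, and apply Cauchy–Schwarz and (9) with $x=nV$:
$$\Big\|\sum_iw_ig_i\psi_i(A)\Big\|_{L_p}\lesssim\sum_{n\ge1}n\,e^{-(n-1)^2/(4p)}\Big(\sum_iw_i^2\min\{V,M_i\}^2\Big)^{1/2}.$$
The series in $n$ is $\lesssim1$, and $V\le\sigma+V_i$ for small $i$. This proves (11).

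**Step 3: averaging.** By (8), (11) and Minkowski's inequality in $L_{p/2}$, now over all the randomness,
$$\|Z\|_{L_p}^2\lesssim\sum_iw_i^2\|\Gamma_i\|_{L_p}^2 .$$
It remains to show $\mathbb E\Gamma_i^p\lesssim\sigma^p$.

For $k\ne i$, let $\theta_k$ indicate that $h_a(k)=h_a(i)$. The variable $N_i-1$ is a sum of independent $[0,1]$-valued variables with total mean at most $\sum_k(v_k/\sigma)^q/s=1$. Hence $\mathbb EN_i^{p/2}\lesssim1$. The same holds conditionally on $\theta_k=1$, which increases $N_i$ by at most one. Finally,
$$\min\{V_i,M_i\}^p\le M_i^{p-q}V_i^q\le M_i^{p-q}\sum_{k\ne i}\theta_kv_k^q .$$
Since $M_i$ is independent of row $a$, (10) gives
$$\mathbb E\Gamma_i^p\lesssim\sigma^p+\sigma^{p-q}\sum_kv_k^q/s=2\sigma^p .\qquad∎$$

## 6. The hash functions

### Pairwise independence does not suffice

Let $s=2^k$, identify $[d]$ with $\mathbb F_2^{k+1}$, and let $v$ be the all-ones vector. In each row use
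$$h(x)=Px+b,\qquad g(x)=(-1)^{\langle u,x\rangle+b'},$$
with $P,b,u,b'$ uniform over $\mathbb F_2$. These functions are pairwise independent.

With probability at least $\frac12$, the vector $u$ is not in the row space of $P$. Then $g$ sums to zero on every coset of $\ker P$, so all counters in the row vanish. With probability at least $\frac12$ this happens in a majority of the rows, and then $e=-v$. For $w=v/\sqrt d$ we get $\mathbb E\langle w,e\rangle^2\ge d/2=s$, whereas $\|v\|_1^2/s^2=4$.

### Proof of Theorem 4

We combine a standard universe reduction with Nisan's generator. Its use for CountSketch is discussed in [3, 5].

**Reduction to $d=s^2$.** Let $S$ be a one-row CountSketch matrix with $s^2$ columns, built from 4-wise independent functions $h_0,g_0$. This takes $O(\log d+\log s)$ bits. Always $\|Sv\|_1\le\|v\|_1$. By [4, Lemma 3],
$$\mathbb E\|Sw\|_2^2=\|w\|_2^2,\qquad\mathbb E\big(\langle Sw,Sv\rangle-\langle w,v\rangle\big)^2\le\frac{2\|w\|_2^2\|v\|_2^2}{s^2}.$$
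An independent three-row sketch of $Sv$ with functions $h'_a,g'_a$ is also a sketch of $v$, with functions $h'_a\circ h_0$ and $g_0\cdot(g'_a\circ h_0)$. Its estimates satisfy $\langle w,\hat v\rangle=\langle Sw,\widehat{Sv}\rangle$. So it suffices to treat $d=s^2$.

**Rounding.** Normalize so that $\|v\|_1=\|w\|_2=1$. Round the entries of $v$ toward zero to multiples of $s^{-4}$. For any hash functions, this changes each $e_i$ by at most $s^{-2}$. It therefore changes $\langle w,e\rangle$ by at most $\|w\|_1s^{-2}\le1/s$. So we may assume that $v$ is rounded and $\|v\|_1\le1$.

**The generator.** Nisan's generator [6] fools read-once branching programs of length $n$ and width $W$, with error $\eta$, using $O(\log n\cdot\log(nW/\eta))$ seed bits. Generate the table $(h_a(k),g_a(k))_{k\le d}$ of each row from an independent seed.

Fix $i,j$ and a row $a$. The tuple
$$\big(h_a(i),\,g_a(i),\,h_a(j),\,g_a(j),\,X_{a,i},\,X_{a,j}\big)$$
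takes $\mathrm{poly}(s)$ values. A read-once program of width and length $\mathrm{poly}(s)$ can test whether it equals a given value, by checking the four hash values and maintaining the two bucket sums. Hence, with $O(\log^2s)$ seed bits, the law of this tuple is within total variation distance $s^{-4}/6$ of its fully random law.

There are three independent rows, and $|e_i|,|e_j|\le1$. So each entry of $\mathbb E\,ee^{\mathsf T}$ differs from its fully random value by at most $s^{-4}$. The operator norm therefore differs by at most $ds^{-4}=s^{-2}$. Theorem 1 completes the proof. ∎
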